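\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{Energy conservation in $BV\cap L^\infty$ by weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa and Inversi proved that weak solutions of the incompressible Euler equations in the Onsager critical class $L^\infty_{x,t}\cap L^1_tBV_x$ conserve energy locally. The known proofs rely either on an anisotropic optimization of the convolution kernel or on the fine structure of $BV$ functions. We give a short proof which needs neither. It takes a weak-$*$ limit of the mollified velocity in $L^\infty(|\nabla u|)$ and passes to the limit in two elementary product rules. The weak limit never has to be identified. The argument applies to every divergence-free field in the class and to every fixed kernel, so the original hypothesis that the dissipation be independent of the kernel can be dropped. Conservation of the total energy on Lipschitz domains is then recovered by Fubini's theorem.
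\end{abstract}

\maketitle

\section{Introduction}

On an open set $\Omega\subset\R^d$, the incompressible Euler equations read
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t u+\div(u\otimes u)+\nabla p=0\\
\div u=0
\end{array}\right.\qquad\text{in }\Omega\times(0,T).
\end{equation}
Solutions are understood in the sense of distributions. We study velocity fields satisfying
\begin{equation}\label{class}
u\in L^1(I;BV(O))\cap L^\infty(O\times I)\qquad\text{for all open sets } O\Subset\Omega,\ I\Subset(0,T).
\end{equation}

\subsection{Background}

Duchon and Robert \cite{DR00} showed that the defect in the local energy balance of a weak solution is the distributional limit, as $\eps\to0^+$, of
\begin{equation}\label{flux}
D_\eps[u](x,t):=\frac1{4\eps}\int\nabla\rho(z)\cdot\delta_{\eps z}u(x,t)\,|\delta_{\eps z}u(x,t)|^2\,dz.
\end{equation}
Here $\delta_\xi u(x,t):=u(x+\xi,t)-u(x,t)$, and $\rho$ is any element of
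\[
\mathcal K:=\Big\{\rho\in C_c^\infty(B_1)\,:\,\rho\ge0,\ \rho\text{ even},\ \textstyle\int\rho=1\Big\}.
\]
Above the Onsager threshold of one third of a derivative in $L^3$, the limit vanishes by a size estimate \cite{CET94,DR00}. In the class \eqref{class} such an estimate only shows that $D_\eps[u]$ is bounded in $L^1_{\rm loc}$. Since Burgers shocks have this regularity and dissipate energy, a cancellation coming from $\div u=0$ is needed. Shvydkoy \cite{Shv09} treated regular vortex sheets. For the whole class \eqref{class}, we know of two approaches.

The first is the original one of De Rosa and Inversi \cite[Theorem 1.2]{DI24}, which adapts Ambrosio's method for the transport equation \cite{Amb04}. The defect is bounded in terms of $\rho$ and of the polar matrix of $\nabla u$. Alberti's lemma then provides, point by point, anisotropic kernels that make the bound arbitrarily small. This requires knowing beforehand that the defect does not depend on $\rho$.

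The second is due to Inversi \cite{Inv25} and keeps the kernel fixed. Its key point is the identity
\begin{equation}\label{formal}
\div(|u|^2u)=2u\cdot\div(u\otimes u),
\end{equation}
where the factor $u$ on the right is the precise representative. The computation is short, but it rests on the structure theory of $BV$ functions: the relation $|\nabla u|\ll\mathcal H^{d-1}$, the Federer--Vol'pert theorem, and the chain rule with its jump part \cite[Lemma 3.76, Theorems 3.78 and 3.96]{AFP00}. The other proofs in \cite{Inv25}, one of which covers fields of bounded deformation, also use the existence of blow-ups almost everywhere with respect to the derivative.

\subsection{Main results}

We prove the theorem of De Rosa and Inversi without any of these tools, in the following form.

\begin{theorem}[Vanishing of the flux]\label{T:main}
Let $u:\Omega\times(0,T)\to\R^d$ be divergence-free and satisfy \eqref{class}. Then, for every $\rho\in\mathcal K$,
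\[
\lim_{\eps\to0^+}D_\eps[u]=0\qquad\text{in }\mathcal D'(\Omega\times(0,T)).
\]
In particular, every weak limit $D[u]$ of $D_\eps[u]$ in the sense of measures satisfies $|D[u]|(K)=0$ for all compact sets $K\subset\Omega\times(0,T)$.
\end{theorem}

This is \cite[Theorem 1.2]{DI24} without the assumption that $D[u]$ is independent of $\rho$. As in that statement, $u$ need not solve \eqref{E}. For solutions we obtain the exact energy balance.

\begin{corollary}[Local energy conservation]\label{C:local}
Let $(u,p)$ solve \eqref{E}, with $u$ as in \eqref{class} and $p\in L^1_{\rm loc}(\Omega\times(0,T))$. Then
\begin{equation}\label{balance}
\partial_t\frac{|u|^2}2+\div\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)=0\qquad\text{in }\mathcal D'(\Omega\times(0,T)).
\end{equation}
\end{corollary}

The idea is as follows. For smooth divergence-free fields, \eqref{formal} just says that
\[
u^i\,(u^j\partial_iu^j)=u^j\,(u^i\partial_iu^j).
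\]
When $\nabla u$ is a singular measure, the undifferentiated factors must be given values on a Lebesgue null set, and this is what the structure theory is used for. However, the identity does not depend on what those values are. It suffices that \emph{the same} function $\bar u$ stands for $u$ in each product rule, and any weak-$*$ limit point of $u*\rho_\eps$ in $L^\infty(|\nabla u|)$ has this property. Thus no pointwise limit is taken, the jump set never appears, and $\nabla u$ is not decomposed.

The strategy of going through \eqref{formal} is Inversi's \cite{Inv25}, and the expansion of the flux in Lemma \ref{L:expansion} is that of Duchon and Robert \cite{DR00}. Weak-$*$ limits of mollifications were used in place of precise representatives by Comi and Magnani \cite{CM20}, in a Leibniz rule on stratified groups. They draw in turn on an argument of Ambrosio and Figalli \cite{AF11} in Wiener spaces. Our contribution is the observation that such an unidentified limit already yields the cubic cancellation. Nothing from these works is assumed below.

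We also recover the boundary result \cite[Theorem 1.3]{DI24}. Set $d_{\partial\Omega}(x):=\dist(x,\partial\Omega)$.

\begin{theorem}[Total energy on Lipschitz domains]\label{T:boundary}
Let $\Omega$ be a bounded Lipschitz domain and let $(u,p)$ be as in Corollary \ref{C:local}. Assume that, for every open $I\Subset(0,T)$,
\begin{itemize}
\item[(i)] $u\in L^\infty(\Omega\times I)$;
\item[(ii)] $p\in L^1\big(I;L^\infty(\Omega\cap\{d_{\partial\Omega}<\eps_0\})\big)$ for some $\eps_0>0$;
\item[(iii)] $u(\cdot,t)$ has zero normal Lebesgue trace (Definition \ref{D:trace}) for a.e.\ $t\in I$.
\end{itemize}
Then $e_u(t):=\frac12\int_\Omega|u(x,t)|^2\,dx$ satisfies $\int_0^Te_u\,\phi'\,dt=0$ for all $\phi\in C_c^\infty(0,T)$.
\end{theorem}

We do not discuss the representation formula in critical Besov classes \cite[Theorem 1.1]{DI24}, which plays no role in these statements, or the bounded deformation case of \cite{Inv25}.

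\subsection{Organization of the paper}

Section \ref{S:tools} fixes the notation and proves two elementary lemmas on mollification. Theorem \ref{T:main} and Corollary \ref{C:local} are proved in Section \ref{S:interior}, and Theorem \ref{T:boundary} in Section \ref{S:boundary}.

\section{Notation and tools}\label{S:tools}

In this section there is no time variable, $O\subset\R^d$ is a bounded open set, and $\rho\in\mathcal K$ is fixed. Repeated indices are summed.

\subsection{Measures and mollification}

A function $g\in L^1(O)$ belongs to $BV(O)$ if its distributional gradient is a finite measure. We write $|\mu|$ for the variation of a measure $\mu$, using the Euclidean norm on vectors and matrices.

Let $\rho_\eps(x):=\eps^{-d}\rho(x/\eps)$. For a function or a finite measure $f$ on $O$, extended by zero, set $f_\eps:=f*\rho_\eps$. Mollification commutes with derivatives in $O^\eps:=\{x\in O:\dist(x,\partial O)>\eps\}$. Every compact subset of $O$ lies in $O^\eps$ for small $\eps$, so identities valid in $O^\eps$ may be passed to the limit in $\mathcal D'(O)$.

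If $f\in L^\infty(O)$, then $f_\eps$ is smooth and $|f_\eps|\le\|f\|_{\infty}$ at \emph{every} point. Hence $\{f_\eps\}$ is bounded in $L^\infty(\nu)$ for any finite positive Borel measure $\nu$ on $O$, singular or not. Since $L^1(\nu)$ is separable, every sequence $\eps\to0^+$ has a subsequence along which $f_\eps$ converges weakly-$*$ in $L^\infty(\nu)$.

\begin{lemma}[Moving the mollifier]\label{L:move}
Let $f\in L^\infty(O)$ and suppose that $f_\eps\overset{*}{\rightharpoonup}\bar f$ in $L^\infty(\nu)$ along a sequence $\eps\to0^+$. Then, along this sequence and for every finite signed measure $\mu\ll\nu$,
\[
f_\eps\,\mu\to\bar f\mu\qquad\text{and}\qquad f\,\mu_\eps\to\bar f\mu\qquad\text{in }\mathcal D'(O).
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(O)$. The first limit holds because $\psi\,\frac{d\mu}{d\nu}\in L^1(\nu)$. Since $\rho$ is even, Fubini's theorem gives
\[
\int\psi f\mu_\eps\,dx=\int(\psi f)_\eps\,d\mu .
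\]
Moreover $|(\psi f)_\eps-\psi f_\eps|\le\eps\|\nabla\psi\|_\infty\|f\|_\infty$ everywhere. So the second limit follows from the first.
\end{proof}

\subsection{The Duchon--Robert expansion}

\begin{lemma}[Expansion of the flux]\label{L:expansion}
Let $u\in L^\infty(O;\R^d)$ be divergence-free and let $m:=\div(u\otimes u)$. Then
\begin{equation}\label{expansion}
2D_\eps[u]=u\cdot m_\eps+u_\eps\cdot m-\div Q_\eps\qquad\text{in }\mathcal D'(O^\eps),
\end{equation}
where $m_\eps=\div(u\otimes u)_\eps$ and
\[
Q_\eps:=(u\cdot u_\eps)\,u+\tfrac12(|u|^2u)_\eps-\tfrac12(|u|^2)_\eps\,u .
\]
Moreover, $|Q_\eps|\le2\|u\|_\infty^3$ and $Q_\eps\to|u|^2u$ in $L^1(O)$.
\end{lemma}

\begin{proof}
Writing $v=u(x+\eps z)$ and $u=u(x)$, we have
\[
(v-u)|v-u|^2=|v|^2v-2(u\cdot v)v+|u|^2v-|v|^2u+2(u\cdot v)u-|u|^2u .
\]
Insert this in \eqref{flux} and use $\frac1\eps\int\nabla\rho(z)f(x+\eps z)\,dz=-\nabla f_\eps(x)$. The third and sixth terms contribute nothing, because $\div u_\eps=0$ and $\int\nabla\rho=0$. The others give
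\[
4D_\eps[u]=-\div(|u|^2u)_\eps+2u\cdot m_\eps+u\cdot\nabla(|u|^2)_\eps-2u^iu^j\partial_iu^j_\eps .
\]
Now \eqref{expansion} follows from
\[
u\cdot\nabla(|u|^2)_\eps=\div\big((|u|^2)_\eps u\big),\qquad u^iu^j\partial_iu_\eps^j=\div\big((u\cdot u_\eps)u\big)-u_\eps\cdot m.
\]
The claims on $Q_\eps$ hold because mollification does not increase the $L^\infty$ norm and converges in $L^1$.
\end{proof}

\section{Interior energy conservation}\label{S:interior}

The cancellation is contained in the following version of \eqref{formal}.

\begin{proposition}[The cubic identity]\label{P:cubic}
Let $u\in BV(O;\R^d)\cap L^\infty(O;\R^d)$ be divergence-free. Then $m:=\div(u\otimes u)$ is a measure with $|m|\le\|u\|_\infty|\nabla u|$, and
\begin{equation}\label{cubic}
\lim_{\eps\to0^+}\big(u\cdot m_\eps+u_\eps\cdot m\big)=\div(|u|^2u)\qquad\text{in }\mathcal D'(O).
\end{equation}
\end{proposition}

\begin{proof}
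Set $\nu:=|\nabla u|$. It suffices to show that every sequence $\eps\to0^+$ has a subsequence along which \eqref{cubic} holds. We may therefore assume that $u_\eps\overset{*}{\rightharpoonup}\bar u$ in $L^\infty(\nu)$, where $|\bar u|\le\|u\|_\infty$.

Let $g\in BV(O)\cap L^\infty(O)$ with $|\nabla g|\ll\nu$. Since $u_\eps$ is smooth and divergence-free in $O^\eps$, we have there
\[
\div(g\,u_\eps)=u^i_\eps\,\partial_ig,\qquad \partial_i(u\cdot u_\eps)=u^j_\eps\,\partial_iu^j+u^j\,(\partial_iu^j)_\eps .
\]
Pass to the limit, using $u_\eps\to u$ in $L^1(O)$ on the left-hand sides and Lemma \ref{L:move} on the right-hand sides:
\begin{align}
\div(g\,u)&=\bar u^i\,\partial_ig,\label{rule1}\\
\partial_i|u|^2&=2\,\bar u^j\,\partial_iu^j.\label{rule2}
\end{align}
Taking $g=u^j$ in \eqref{rule1} gives $m^j=\bar u^i\partial_iu^j$, and hence $|m|\le\|u\|_\infty\nu$. By \eqref{rule2}, we may also take $g=|u|^2$, which gives
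\[
\div(|u|^2u)=\bar u^i\,\big(2\,\bar u^j\partial_iu^j\big)=2\,\bar u^j\,\big(\bar u^i\partial_iu^j\big)=2\,\bar u\cdot m .
\]
By Lemma \ref{L:move} with $f=u^j$ and $\mu=m^j$, the right-hand side is the limit of $u\cdot m_\eps+u_\eps\cdot m$.
\end{proof}

It remains to integrate in time. From now on $u$ depends on $t$, and mollification acts in space only. Since $\bar u$ does not appear in \eqref{cubic}, its dependence on $t$ is irrelevant.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\varphi\in C_c^\infty(O\times I)$, with $O\Subset\Omega$ and $I\Subset(0,T)$ open. Set $M:=\|u\|_{L^\infty(O\times I)}$ and, for $\eps$ so small that $\spt\varphi\subset O^\eps\times I$,
\[
F_\eps(t):=\int_OD_\eps[u](x,t)\,\varphi(x,t)\,dx .
\]
For a.e.\ $t\in I$, the field $u(\cdot,t)$ is divergence-free, belongs to $BV(O)$, and is bounded by $M$. For such $t$, Lemma \ref{L:expansion} and Proposition \ref{P:cubic} give
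\[
2D_\eps[u](\cdot,t)\to\div(|u|^2u)-\div(|u|^2u)=0\qquad\text{in }\mathcal D'(O),
\]
so $F_\eps(t)\to0$. By \eqref{expansion} and $\|m_\eps\|_{L^1(O^\eps)}\le|m|(O)\le M|\nabla u(\cdot,t)|(O)$, we also have
\[
|F_\eps(t)|\le M^2\|\varphi\|_\infty|\nabla u(\cdot,t)|(O)+M^3\|\nabla\varphi(\cdot,t)\|_{L^1(O)} .
\]
The right-hand side is in $L^1(I)$ by \eqref{class}. Dominated convergence yields $\int_IF_\eps\,dt\to0$.
\end{proof}

The passage to the energy balance is the argument of \cite{DR00}. We include it to cover pressures that are only locally integrable.

\begin{proof}[Proof of Corollary \ref{C:local}]
Take $\varphi$ and $\eps$ as above. Near $\spt\varphi$ we have $\partial_tu_\eps=-m_\eps-\nabla p_\eps\in L^1$. Hence the compactly supported field $w:=\varphi u_\eps$ satisfies $\partial_tw\in L^1$ and $\nabla w\in L^\infty$. For its space-time mollifications, the time derivatives converge in $L^1$, and the gradients converge boundedly almost everywhere. Since $u\in L^\infty_{\rm loc}$ and $p\in L^1_{\rm loc}$, it follows that $w$ is an admissible test function in \eqref{E}:
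\[
\iint\big(u\cdot\partial_tw+u\otimes u:\nabla w+p\div w\big)\,dx\,dt=0 .
\]
Substituting the equation for $\partial_tu_\eps$, and using $\div u=\div u_\eps=0$ and then \eqref{expansion}, we get
\begin{align*}
\iint\big((u\cdot u_\eps)\,\partial_t\varphi+(p\,u_\eps+p_\eps u)\cdot\nabla\varphi\big)\,dx\,dt
&=\int_I\langle u\cdot m_\eps+u_\eps\cdot m,\varphi\rangle\,dt\\
&=\iint\big(2D_\eps[u]\,\varphi-Q_\eps\cdot\nabla\varphi\big)\,dx\,dt .
\end{align*}
Let $\eps\to0^+$. On $\spt\varphi$ we have $p_\eps\to p$ in $L^1$, while $u_\eps\to u$ and $Q_\eps\to|u|^2u$ boundedly almost everywhere. The term with $D_\eps[u]$ tends to zero by Theorem \ref{T:main}, and \eqref{balance} follows.
\end{proof}

\begin{remark}[The role of incompressibility]
The proof also shows why shocks dissipate. Let $u\in BV(O;\R^d)\cap L^\infty(O;\R^d)$ have arbitrary divergence, and choose a sequence along which $u_\eps$ and $(|u|^2)_\eps$ have weak-$*$ limits $\bar u$ and $\overline{|u|^2}$ in $L^\infty(|\nabla u|)$. For $g=u^j$ and $g=|u|^2$, the right-hand side of \eqref{rule1} gains the term $\bar g\div u$. The right-hand side of \eqref{expansion} gains $-\frac12\big(|u|^2(\div u)_\eps+(|u|^2)_\eps\div u\big)$. The same computation then gives, along this sequence,
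\[
D_\eps[u]\to-\big(\,\overline{|u|^2}-|\bar u|^2\big)\div u .
\]
For the Heaviside function on the line, $\bar u(0)=\overline{u^2}(0)=\frac12$, and the limit is $-\frac14$ times the Dirac mass at the origin. See \cite{Inv26} for formulas for compressible dissipation in terms of the jump set.
\end{remark}

\section{Energy conservation on bounded Lipschitz domains}\label{S:boundary}

Let $\Omega$ be a bounded Lipschitz domain. The function $d_{\partial\Omega}$ is $1$-Lipschitz, so $|\nabla d_{\partial\Omega}|\le1$ almost everywhere.

\subsection{The normal Lebesgue trace}

The following notion comes from \cite{DI24} and is studied further in \cite{CDIN24}.

\begin{definition}[Zero normal Lebesgue trace]\label{D:trace}
A field $v\in L^\infty(\Omega;\R^d)$ has zero normal Lebesgue trace if, for every sequence $r_k\to0^+$,
\[
\lim_{k\to\infty}\frac1{r_k^d}\int_{B_{r_k}(x)\cap\Omega}|v\cdot\nabla d_{\partial\Omega}|\,dy=0\qquad\text{for }\mathcal H^{d-1}\text{-a.e. }x\in\partial\Omega .
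\]
\end{definition}

In \cite{DI24}, the convergence in the next lemma is obtained from Egorov's theorem, a Vitali covering, and Federer's theorem on Minkowski content. An exchange of integrals is enough.

\begin{lemma}[Flux through a boundary layer]\label{L:layer}
There are $C,r_0>0$, depending only on $\Omega$, such that for all $v\in L^\infty(\Omega;\R^d)$ and $0<\eps<r_0$,
\[
N_\eps(v):=\frac1\eps\int_{\Omega\cap\{d_{\partial\Omega}<\eps\}}|v\cdot\nabla d_{\partial\Omega}|\,dy\le C\|v\|_\infty .
\]
If $v$ has zero normal Lebesgue trace, then $N_\eps(v)\to0$ as $\eps\to0^+$.
\end{lemma}

\begin{proof}
The boundary is compact and locally a Lipschitz graph, so $\mathcal H^{d-1}(\partial\Omega)<\infty$. Projecting each graph onto its base, we find $c,r_0>0$ such that $\mathcal H^{d-1}(\partial\Omega\cap B_\eps(x))\ge c\,\eps^{d-1}$ for all $x\in\partial\Omega$ and $\eps<r_0$.

If $d_{\partial\Omega}(y)<\eps$, then $B_{2\eps}(y)$ contains such a ball, and so $\mathcal H^{d-1}(\partial\Omega\cap B_{2\eps}(y))\ge c\,\eps^{d-1}$. By Fubini's theorem,
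\[
N_\eps(v)\le\frac1c\int_{\partial\Omega}\bigg(\frac1{\eps^d}\int_{B_{2\eps}(x)\cap\Omega}|v\cdot\nabla d_{\partial\Omega}|\,dy\bigg)\,d\mathcal H^{d-1}(x).
\]
The term in brackets is at most $|B_2|\,\|v\|_\infty$, which proves the bound. If the trace is zero, this term tends to zero $\mathcal H^{d-1}$-a.e.\ along any sequence $\eps_k\to0^+$, and dominated convergence applies.
\end{proof}

\subsection{Conservation of the total energy}

We conclude with the usual cut-off argument \cite{BTW19,DN18,DI24}.

\begin{proof}[Proof of Theorem \ref{T:boundary}]
Let $\phi\in C_c^\infty(I)$ with $I\Subset(0,T)$ open. By (i) and (ii), the function
\[
P(t):=\Big\|\frac{|u(\cdot,t)|^2}2+p(\cdot,t)\Big\|_{L^\infty(\Omega\cap\{d_{\partial\Omega}<\eps_0\})}
\]
is integrable on $I$. For $\eps<\min\{\eps_0,r_0\}$, set $\chi_\eps:=\min\{1,(2d_{\partial\Omega}/\eps-1)_+\}$ on $\Omega$. This function is Lipschitz and compactly supported in $\Omega$, so by approximation we may test \eqref{balance} with $\phi(t)\chi_\eps(x)$. We obtain
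\[
\bigg|\int_I\phi'(t)\int_\Omega\frac{|u|^2}2\,\chi_\eps\,dx\,dt\bigg|\le2\|\phi\|_\infty\int_IP(t)\,N_\eps(u(\cdot,t))\,dt .
\]
As $\eps\to0^+$, the left-hand side converges to $\big|\int_Ie_u\,\phi'\,dt\big|$. The right-hand side tends to zero by (i), (iii), Lemma \ref{L:layer} and dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb04}
L.~Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{AF11}
L.~Ambrosio and A.~Figalli, \emph{Surface measures and convergence of the Ornstein--Uhlenbeck semigroup in Wiener spaces}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{20} (2011), 407--438.

\bibitem{AFP00}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BTW19}
C.~Bardos, E.~S.~Titi, and E.~Wiedemann, \emph{Onsager's conjecture with physical boundaries and an application to the vanishing viscosity limit}, Comm. Math. Phys. \textbf{370} (2019), 291--310.

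\bibitem{CM20}
G.~E.~Comi and V.~Magnani, \emph{The Gauss--Green theorem in stratified groups}, Adv. Math. \textbf{360} (2020), 106916; arXiv:1806.04011.

\bibitem{CET94}
P.~Constantin, W.~E, and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CDIN24}
G.~Crippa, L.~De~Rosa, M.~Inversi, and M.~Nesi, \emph{Normal traces and applications to continuity equations on bounded domains}, arXiv:2405.11486 (2024).

\bibitem{DI24}
L.~De~Rosa and M.~Inversi, \emph{Dissipation in Onsager's critical classes and energy conservation in $BV\cap L^\infty$ with and without boundary}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2307.09189.

\bibitem{DN18}
T.~D.~Drivas and H.~Q.~Nguyen, \emph{Onsager's conjecture and anomalous dissipation on domains with boundary}, SIAM J. Math. Anal. \textbf{50} (2018), 4785--4811.

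\bibitem{DR00}
J.~Duchon and R.~Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity \textbf{13} (2000), 249--255.

\bibitem{Inv25}
M.~Inversi, \emph{Fine dissipative properties of Euler solutions with measure first derivatives}, arXiv:2510.10704 (2025).

\bibitem{Inv26}
M.~Inversi, \emph{Dissipative structures in compressible inviscid fluids}, arXiv:2605.07691 (2026).

\bibitem{Shv09}
R.~Shvydkoy, \emph{On the energy of inviscid singular flows}, J. Math. Anal. Appl. \textbf{349} (2009), 583--595.

\end{thebibliography}

\end{document}
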